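\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\wtd}{\widetilde}
\newcommand{\Var}{{\rm Var}}
\newcommand{\HC}{{\rm HC}_n^{\rm win}}

\begin{document}

\begin{center}
{\bf CONDITIONING FOR OPTIMALITY IN SPARSE DETECTION WITH A NUISANCE PARAMETER IN EVERY CELL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan (2023) showed that thresholding on sample sizes makes the higher criticism (HC) test statistic optimal in a heterogeneous setting with known null distributions.
In applications each cell usually has its own unknown nuisance parameter,
which is removed by conditioning on a sufficient statistic.
We show that conditioning costs at most a constant factor in the number of cells,
relative to the best valid test,
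for every joint distribution of effects, nuisance parameters and sample sizes.
This holds in a class of exponential families that includes the models of the $t$, $F$ and Hotelling tests.
It also holds for $2 \times 2$ tables with at least two subjects per arm and bounded allocation ratio.
For sparse mixtures in the former class the cost vanishes:
exact conditional tests attain the asymptotic power of the likelihood ratio test of an oracle who knows the distribution of the nuisance parameters.
For $t$-tests and $2 \times 2$ tables, a single HC-type statistic,
computed within windows of the conditioning statistic,
attains the optimal phase transitions.
In particular two replicates per cell suffice to reach the classical Gaussian phase transition
with a test that is valid under arbitrary unequal variances,
although all tests based on the $t$-statistics alone are then powerless.
\end{abstract}

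\section{Introduction}

Following the work of Ingster (1997) and Donoho and Jin (2004) on Gaussian mixtures,
optimal sparse detection has been studied for general responses by Cai and Wu (2014) and Kotekal (2022),
and for cells of unequal precision by Arias-Castro and Wang (2015), Chan (2023) and Chhor, Mukherjee and Sen (2024).
These theories take the null distribution of every cell as known.
In practice each gene has its own variance and each adverse event its own baseline rate.
There are then as many nuisance parameters as cells, as in Neyman and Scott (1948).

The usual remedy is to condition on a sufficient statistic in each cell,
which produces the $t$-test and Fisher's exact test.
Donoho and Kipnis (2022) compared two frequency tables in this way,
by applying the higher criticism (HC) test statistic to p-values computed given the cell totals.
Chan (2023) showed that the totals should be kept and used to select cells.
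A more basic question is whether conditioning is itself optimal.
An unconditional test may use the distribution of the totals as evidence,
and whether this helps has been debated since Barnard (1945).
In sparse detection the information per cell can be as small as $n^{-1}$,
so a loss that is negligible in one cell could still move the phase transition.

In this paper we answer the question for the standard exact tests.
We first show that the Hellinger information available to all valid tests is at most a constant multiple of the information available to conditional tests.
The bound is non-asymptotic and holds for every distribution of effects and nuisance parameters, sparse or dense.
For the $t$-test we may take the constant to be 9.
We next show, in the continuous models, that for sparse mixtures nothing is lost asymptotically,
even on the phase transition curve and even against an oracle.
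Finally we give one statistic that attains the resulting phase transitions without knowledge of the alternative.

The closest earlier result is due to Lindsay (1983).
He showed that the conditional score for a common effect is generally fully informative
when the nuisance parameters have an unknown mixing distribution.
That result concerns Fisher information, which does not govern rare effects or effects of varying sign.
The information in the margins of a single table was studied by Plackett (1977), Chernoff (2004) and Schervish et al.\ (2025).
Hao et al.\ (2023), Hao and Gr\"unwald (2024) and Giuffrida, Garlaschelli and Gr\"unwald (2025)
showed near-optimality of conditional e-values for small effects or large samples.
For false discovery rate control,
Ignatiadis and Roquain (2026) used rotation invariance to combine finite-sample validity with oracle power under the variance model of Smyth (2004).
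Our bounds differ from these in being multiplicative and uniform over all mixtures.

\subsection{Layout}

Section 2 sets up the problem.
Section 3 compares conditional and unconditional tests under general alternatives.
Section 4 shows that conditional tests have oracle power in the sparse regime.
Section 5 introduces the window HC test statistic and derives phase transitions for unknown variances.
The supplement that follows contains the proofs.

\subsection{Notations}

The $n$-fold product of a distribution $P$ is $P^n$.
For distributions with densities $p$ and $q$, let $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$.
The symbols $P_0,E_0$ refer to the global null and $P_1,E_1$ to the alternative.
A test is a function $\phi$ of the data with values in $[0,1]$.
The length of an interval $A$ is $|A|$, and $x_+=\max(x,0)$.

\section{Detection with a nuisance parameter in every cell}

Consider $n$ independent cells.
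Cell $i$ has an observed design $K_i$ from a countable set, for example a sample size.
Given $K_i=k$, its sufficient statistics $U_i\in\mathbb R^d$ and $V_i$ follow the exponential family
\begin{equation} \label{model}
F_{k,\theta,\eta}(du,dv)=e^{\theta\cdot u+\eta\cdot v-\psi_k(\theta,\eta)}\,\pi_{k,v}(du)\,\lambda_k(dv),
\end{equation}
with effect $\theta=\theta_i$ and nuisance parameter $\eta=\eta_i$.
Here $\pi_{k,v}$ is a probability kernel, $\lambda_k$ is $\sigma$-finite,
and the parameters range over $\{\psi_k<\infty\}$.
Let $T_i=(K_i,V_i)$, write $t=(k,v)$, and let $\lambda$ be the measure on $t$ given by the $\lambda_k$.
When $\theta_i=0$ the law of $U_i$ given $T_i=t$ is $\pi_t$, whatever the value of $\eta_i$.
We write $E_t$ and $\Var_t$ for the mean and variance under $U\sim\pi_t$.

We test
\begin{eqnarray*}
H_0: && \theta_i=0 \mbox{ for all } i, \mbox{ with } (K_i,\eta_i) \mbox{ arbitrary constants}, \\
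H_1: && (K_i,\theta_i,\eta_i)\sim_{\rm i.i.d.} G.
\end{eqnarray*}
The distribution $G$ is arbitrary and may depend on $n$.
Under $H_1$ the cells have a common law $Q$, whose density with respect to $\pi_t(du)\lambda(dt)$ is
\begin{equation} \label{ell}
\ell(u,t)=\int_{\{K=k\}} e^{\theta\cdot u+\eta\cdot v-\psi_k(\theta,\eta)}\,dG .
\end{equation}
This formula defines $\ell(u,t)\in[0,\infty]$ for all $u\in\mathbb R^d$.

The risk of a test is
$${\rm Risk}(\phi)=\sup_{H_0}E_0\phi+E_1(1-\phi).$$
A sequence of tests is asymptotically powerful if its risk tends to 0,
and asymptotically powerless if its risk has lower limit at least 1.
A {\it conditional test} of level $\alpha$ satisfies $E_0(\phi\,|\,T_1,\ldots,T_n)\le\alpha$ everywhere.
It is valid in finite samples for all nuisance parameters.
The {\it conditional risk} of $\phi$ is its smallest conditional level plus $E_1(1-\phi)$.

Call $p(t)$ a {\it null density} if it has the form (\ref{ell}) with $G$ replaced by a finite measure on $\{\theta=0\}$.
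Let $\|\cdot\|$ be the $L^2$ norm for $\pi_t(du)\lambda(dt)$, and define
\begin{equation} \label{D}
D=\inf_{p\ {\rm null}}\|\sqrt\ell-\sqrt p\|^2, \qquad
D_c=\int \Var_t\big(\sqrt{\ell(U,t)}\big)\,\lambda(dt).
\end{equation}
The explicit quantity $D_c$ is the squared distance from $\sqrt\ell$ to the space of all functions of $t$.
Hence $D_c\le D$.
By standard Hellinger arguments, $D$ limits all tests while $D_c$ is available to conditional tests.

\begin{lem} \label{lem1}
Every test has risk at least $1-\sqrt{1-(1-D)^n}$.
There is a test with conditional risk at most $2/[1+(1-D_c)^{-n/2}]$.
\end{lem}

\section{Optimality of conditional tests}

We bound $D$ by $D_c$ under two conditions on the null conditional laws.
Neither condition involves $G$.

\smallskip \noindent
(A1) $E_tU=0$ for all $t$.

\smallskip \noindent
(A2) There is a function $B:(0,1)\to[1,\infty)$, with $B(s)\to1$ as $s\to1$, for which the following holds.
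For all $t$ and $s$ there is a measurable $\rho:\mathbb R^d\to[0,s]$ such that,
when $U\sim\pi_t$, the law of $\rho(U)U$ is at most $B(s)\pi_t$.

\smallskip
Condition (A2) says that shrinking $U$ toward the origin does not concentrate it too much.
Let
$$\kappa=1+\inf_{0<s<1}\frac{B(s)-1}{(1-s)^2}.$$

{\sc Example} 1. (a) {\it The $t$ and $F$ tests.}
Take the normal linear model in canonical form.
Thus $Y=(Y_1,Y_2,Y_3)$ has mean $(\mu,\xi,0)$ and covariance $\sigma^2I$,
with $Y_1\in\mathbb R^d$, $Y_3\in\mathbb R^\nu$ and $\nu\ge1$.
Here $U=Y_1$, $V=(Y_2,|Y|^2)$, $\theta=\mu/\sigma^2$, and $\eta$ is equivalent to $(\xi,\sigma^2)$.
Under $\pi_t$, $U$ consists of $d$ coordinates of a uniform point on a sphere in $\mathbb R^{d+\nu}$, of radius $R$ say.
Hence $U$ has a uniform direction and an independent length $R\sin\varphi$,
where $\varphi\in[0,\frac\pi2]$ has density proportional to $\sin^{d-1}\varphi\,\cos^{\nu-1}\varphi$.

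For $0<\tau<1$ the density of $\tau\varphi$ is at most $\tau^{-d}$ times that of $\varphi$.
Moreover $\sin(\tau\varphi)/\sin\varphi$ increases in $\varphi$, so it is at most $\sin(\tau\pi/2)$.
Therefore (A1) and (A2) hold with $B(s)=[\pi/(2\arcsin s)]^d$.
For $d=1$ the choice $s=\frac12$ gives $\kappa\le9$, for all sample sizes.

\smallskip \noindent
(b) {\it Hotelling's test.}
Let $X_1,\ldots,X_k\sim_{\rm i.i.d.}{\rm N}_d(\mu,\Sigma)$ with $k>d$,
$U=k^{-1/2}\sum X_j$ and $V=\sum X_jX_j'$.
Under $\pi_t$, $V^{-1/2}U$ is distributed as $d$ coordinates of a uniform unit vector in $\mathbb R^k$.
The function $B$ in (a) therefore applies.

\smallskip \noindent
(c) {\it Log-concave responses.}
Let $X_j$ be independent with densities proportional to $e^{(\eta+\theta\cdot c_j)x}h(x)$,
where $h$ is log-concave and the covariates $c_j\in\mathbb R^d$ sum to zero.
Take $U=\sum c_jX_j$ and $V=\sum X_j$.
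Given $V$, the null law of the sample is exchangeable and log-concave, so $\pi_t$ is centered and log-concave.
Fradelizi (1997) showed that a centered log-concave density $f$ in at most $d$ dimensions satisfies $\sup f\le e^df(0)$.
It follows that
$$f(u)\ge f(u/s)^sf(0)^{1-s}\ge e^{-d(1-s)}f(u/s).$$
Hence (A2) holds with $\rho\equiv s$ and $B(s)=s^{-d}e^{d(1-s)}$.
Taking $s=1-\frac1{2d}$ gives $\kappa\le11d^2$.

\begin{thm} \label{thm1}
Assume {\rm (A1)} and {\rm (A2)}. For every distribution $G$,
\begin{equation} \label{main}
D_c\le D\le\kappa D_c .
\end{equation}
This has the following consequences.

\smallskip \noindent
{\rm (a)} If some test on $n$ cells has risk at most $\frac14$,
then some test on $\lceil7\kappa n\rceil$ cells has conditional risk at most $\frac14$.

\smallskip \noindent
{\rm (b)} For any sequence $G_n$, all tests are asymptotically powerless if and only if $nD_c\to0$.
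An asymptotically powerful test exists if and only if $nD_c\to\infty$,
and in that case there are tests with conditional risk tending to $0$.
\end{thm}

{\sc Remarks}.
The proof exhibits a null density that is least favorable up to the factor $\kappa$.
It is $\ell(0,t)$, the alternative density evaluated at the conditional null mean of $U$.
The function $\sqrt{\ell(\cdot,t)}$ is convex.
If it is nearly constant under $\pi_t$, then (A2) prevents it from dipping far below that constant at the origin.

\subsection{Two-by-two tables}

Let $X\sim{\rm Bin}(k_1,p_1)$ and $Y\sim{\rm Bin}(k_2,p_2)$ be independent, with $0<p_1,p_2<1$.
Let $k=k_1+k_2$ and $\gamma=k_1/k$.
This model has the form (\ref{model}), with design $(k_1,k_2)$, $V=X+Y$, $U=X-\gamma V$ and $\theta$ the log odds ratio.
The law $\pi_t$ is a centered hypergeometric.
Conditional tests fix the margins of every table, as Fisher's test does.
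Condition (A2) fails, and without a restriction on the design so does the conclusion.

\medskip
{\sc Example} 2.
Let $k_1=k_2=1$, and let $(p_1,p_2)$ be $(\frac34,\frac14)$ or $(\frac14,\frac34)$ with equal probability.
The two discordant outcomes are equally likely, so $D_c=0$.
But $Q(V=1)=\frac58$, whereas $P(V=1)\le\frac12$ for every null mixture $P$.
Hence $D>0$, and all the information is in the margins.

\medskip
Two subjects in each arm are enough to rule this out.

\begin{thm} \label{thm2}
For each $0<\gamma_0\le\frac12$ there is a constant $\kappa=\kappa(\gamma_0)$ with the following property.
If $k_1,k_2\ge2$ and $\gamma_0\le\gamma\le1-\gamma_0$ almost surely under $G$,
then {\rm (\ref{main})} and its consequences {\rm (a)} and {\rm (b)} hold.
\end{thm}

The constant does not depend on the sample sizes or the success probabilities.
In particular the theorem covers rare events, where most tables have a total of 0 or 1.

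\section{Oracle power in the sparse regime}

Consider now the sparse mixture
\begin{equation} \label{sparse}
G=(1-\epsilon)G_0+\epsilon G_1 ,
\end{equation}
where $\theta=0$ under $G_0$, and $(K,\eta)$ has the same distribution under $G_0$ and $G_1$.
The effects under $G_1$ may depend on $(K,\eta)$ in any way.

Let $P$ be the law of a cell under $G_0$.
An oracle who knows $G_0$ and $G$ tests the simple hypothesis $P^n$ against $Q^n$.
Let $\Pi_n^*(\alpha)$ be the power of the oracle's likelihood ratio test of level $\alpha$.
That test need not be valid for any other distribution of the nuisance parameters.
Let $\Pi_n^c(\alpha)$ be the supremum of the powers of conditional tests of level $\alpha$.
Clearly $\Pi_n^c(\alpha)\le\Pi_n^*(\alpha)$.

\begin{thm} \label{thm3}
Assume {\rm (A1)}, {\rm (A2)} and {\rm (\ref{sparse})}.

\smallskip \noindent
{\rm (a)} For all $0<s<1$,
$$D_c\le H^2(P,Q)\le[8B(s)-7]D_c+8\cdot16^{1/(1-s)}\epsilon^2 .$$

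\noindent
{\rm (b)} Let $G_0$ and $G_1$ vary arbitrarily with $n$, and let $\epsilon=\epsilon_n$ satisfy $n\epsilon_n^2\to0$.
Then $\Pi_n^*(\alpha)-\Pi_n^c(\alpha)\to0$ for all $0<\alpha<1$.
\end{thm}

{\sc Remarks}.
Part (b) covers the whole sparse regime $\epsilon_n=n^{-\beta}$, $\beta>\frac12$,
including sequences whose limiting power lies strictly between $\alpha$ and 1.

The condition $n\epsilon_n^2\to0$ cannot be weakened to $n\epsilon_n^2=O(1)$.
In Example 1(a), let $\epsilon_n=n^{-1/2}$ and let $G_0$ and $G_1$ be fixed point masses, with $\mu\ne0$ under $G_1$.
Let $L$ be the likelihood ratio of a non-null cell.
A conditional test keeps its level when the cells have law $[1-\epsilon_n+\epsilon_nE(L|T)]P$.
By local asymptotic normality its limiting power is at most $\Phi(\sqrt{E\,\Var(L|T)}-z_\alpha)$,
with moments taken under $P$ and $z_\alpha$ the upper normal quantile.
The oracle attains $\Phi(\sqrt{\Var L}-z_\alpha)$, which is larger because $E(L|T)$ is not constant.

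\section{Optimality of the HC test statistic via windows}

The tests in Theorems \ref{thm1}--\ref{thm3} are valid for all nuisance parameters, but they are built from $G$.
We now remove this dependence in the two principal models.
In the {\it normal model}, cell $i$ has $K_i\ge2$ observations $X_{ij}\sim_{\rm i.i.d.}{\rm N}(\mu_i,\sigma_i^2)$,
$V_i=\sum_jX_{ij}^2$, and $p_i$ is the one-sided p-value of the $t$-test.
In the {\it table model} of Section 3.1, $p_i$ is the randomized one-sided p-value of Fisher's exact test.

For a design $k$, an interval $W\subset\mathbb R$ and an interval $A\subset[0,1]$, let
\begin{eqnarray*}
N(k,W) &=& \#\{i:K_i=k,\ V_i\in W\}, \\
N(k,W,A) &=& \#\{i:K_i=k,\ V_i\in W,\ p_i\in A\}.
\end{eqnarray*}
The window HC test statistic is
\begin{equation} \label{HC}
\HC=\sup_{k,W,A}\Big|\sqrt{N(k,W,A)}-\sqrt{N(k,W)|A|}\Big| .
\end{equation}
Under $H_0$ the p-values are i.i.d.\ uniform given $T_1,\ldots,T_n$, so it can be calibrated exactly by simulation.

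The ingredients of (\ref{HC}) are known.
The windows extend the sample size thresholds of Chan (2023)
and the overall-variance filter of Bourgon, Gentleman and Huber (2010).
The square-root standardization is related to the Hellinger statistic in the family of Jager and Wellner (2007).
Scans over intervals of p-values were studied by Arias-Castro and Ying (2019).

We say that $G$ has {\it range} $M$ if, almost surely, a cell with $\theta\ne0$ has total sample size at most $M$
and, in the normal model, satisfies $|\mu|/\sigma\le M$ and $|\log\sigma|\le M$.
Null cells are not restricted.

\begin{thm} \label{thm4}
Consider the normal or the table model, with $n\ge3$ and $M\ge2$.
For all nuisance parameters, $P_0(\HC\ge4\sqrt{\log n})\le2/n$.
There is an absolute constant $C$ such that, if $G$ has range $M$ and
\begin{equation} \label{adapt}
nD_c\ge C(M\log n)^7,
\end{equation}
then $P_1(\HC\ge4\sqrt{\log n})\ge1-4/n$.
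The same bound holds when the parameters of the cells are fixed and $G$ is their empirical distribution.
\end{thm}

Suppose that $M=n^{o(1)}$, as in rare and weak models, and that tables satisfy the conditions of Theorem \ref{thm2}.
Then $\HC$ is asymptotically powerful if $nD_c\ge n^\delta$ for some $\delta>0$,
while all tests are asymptotically powerless if $nD_c\to0$.
It therefore attains the optimal phase transition for every such sequence of alternatives.
We do not claim that the exponent 7, or the values of $\kappa$ above, are the best possible.

\subsection{Phase transitions for unknown variances}

Consider the normal model with $K_i=k_n\ge2$ and $k_n/\log n\to a\in[0,\infty)$.
Let $\sigma_i^2$ take finitely many values $v_l$, with probabilities $n^{-J_l+o(1)}$.
Independently of its variance, a cell is non-null with probability $n^{-\beta}$.
A non-null cell with variance $v_l$ has mean $m_l\sqrt{(\log n)/k_n}$.
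For $z\in\mathbb R$ and $y>0$ let
$$I_{m,v}(z,y)=\frac{(z-m)^2+y}{2v}-\frac a2\Big(1+\log\frac y{av}\Big),$$
where the last term is 0 if $a=0$. Define
\begin{eqnarray*}
g_0 &=& \min_l\,(J_l+I_{0,v_l}), \qquad g_1\ =\ \min_l\,(J_l+I_{m_l,v_l}), \\
b &=& \sup_{z,y}\Big\{\min\big(1,\tfrac12[1+g_0(z,y)]\big)-g_1(z,y)\Big\}.
\end{eqnarray*}

\begin{thm} \label{thm5}
Let $\frac12<\beta<1$.
If $\beta>b$ then all tests, including the oracle's, are asymptotically powerless.
If $\beta<b$ then $\HC$ is asymptotically powerful.
\end{thm}

The exponents $J_l$ play the role of the sample size rate function in Chan (2023).
Because the variances are not observed, the classes mask one another through the minimum in $g_0$.

\medskip
{\sc Example} 3.
Let $k_n=k\ge2$ be fixed, let all variances be 1, and let the non-null mean be $\sqrt{(2r\log n)/k}$.
Then $b=\frac12+r$ for $r\le\frac14$, and $b=1-(1-\sqrt r)^2$ for $\frac14<r<1$.
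This is the phase transition of Ingster (1997) and Donoho and Jin (2004) for known variance.
It is attained with two replicates, by a test that is valid when the variances are arbitrary and unequal.

The $t$-statistics alone are of no use here.
With $\vartheta=\sqrt{2r\log n}$, the likelihood ratio of a non-null $t$-statistic is at most a constant times
$\int_0^\infty x^{k-1}e^{-(x-\vartheta)^2/2}dx=O(\vartheta^{k-1})$.
The chi-squared divergence per cell is thus $O(n^{-2\beta}\vartheta^{2k-2})=o(n^{-1})$.
Hence every test based only on the $t$-statistics, including the usual HC test, is asymptotically powerless for all $r>0$.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\bf SUPPLEMENT TO ``CONDITIONING FOR OPTIMALITY IN SPARSE DETECTION WITH A NUISANCE PARAMETER IN EVERY CELL''}
\end{center}

\section{Proof of Lemma \ref{lem1}}

For probability densities $p$ and $q$, let ${\rm Aff}=\int\sqrt{pq}$. We use the standard relations
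\begin{equation} \label{aff}
1-{\rm Aff}^2=\min_{c\ge0}\int(\sqrt q-c\sqrt p)^2, \qquad
{\rm TV}(P^n,Q^n)\le\sqrt{1-{\rm Aff}^{2n}},
\end{equation}
where TV is total variation distance.
For every null probability mixture $P$, the risk of a test is at least $1-{\rm TV}(P^n,Q^n)$.
By (\ref{aff}) the supremum of ${\rm Aff}^2$ over such $P$ is $1-D$.
This gives the lower bound.

For the upper bound let
\begin{equation} \label{S}
g(u,t)=\frac{\sqrt{\ell(u,t)}}{E_t\sqrt\ell}, \qquad S=\prod_{i=1}^ng(U_i,T_i),
\end{equation}
with $g=1$ when the denominator is 0 or $\infty$. Then
\begin{equation} \label{Smom}
E_0(S\,|\,T_1,\ldots,T_n)=1, \qquad
E_1S^{-1}=\Big[\int(E_t\sqrt\ell)^2\lambda(dt)\Big]^n=(1-D_c)^n .
\end{equation}
Let $c=(1-D_c)^{-n/2}$ and $\phi=S/(c+S)$.
Now $\phi$ is concave in $S$, and $1-\phi$ is concave in $S^{-1}$.
By Jensen's inequality, both the conditional level and $E_1(1-\phi)$ are at most $1/(1+c)$. \qed

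\section{Proof of Theorem \ref{thm1}}

We use the following form of the Hammersley--Chapman--Robbins inequality.

\begin{lem} \label{lem2}
Let $U'=\rho(U)U$ be as in {\rm (A2)}, and let $E_tY(U)^2<\infty$. Then
$$E_tY(U)-E_tY(U')\le\sqrt{[B(s)-1]\Var_tY(U)} .$$
\end{lem}

\begin{proof}
The law of $U'$ has a density $r\le B(s)$ with respect to $\pi_t$, so $E_t(r-1)^2\le B(s)-1$.
The left side equals $E_t[(1-r)(Y-E_tY)]$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (A1), $E_te^{\theta\cdot U}\ge1$, and so
\begin{equation} \label{psi}
\psi_k(0,\eta)\le\psi_k(\theta,\eta).
\end{equation}
Hence $\ell(0,t)$ is a null density.
It mixes the laws $F_{k,0,\eta}$ by the finite measure $e^{\psi_k(0,\eta)-\psi_k(\theta,\eta)}dG$.

For almost all $t$ we have $E_t\ell<\infty$. Fix such a $t$ and let $f(u)=\sqrt{\ell(u,t)}$.
By H\"older's inequality $f$ is log-convex, and therefore convex.
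By (A1) and Jensen's inequality, $f(0)\le E_tf<\infty$.

Let $Y=[f-f(0)]_+$.
By convexity $Y(U')\le sY(U)$.
Also $\Var_tY\le\Var_tf$, because $Y$ is a 1-Lipschitz function of $f$.
Lemma \ref{lem2} now gives
$$0\le E_tf-f(0)\le E_tY\le\frac{\sqrt{[B(s)-1]\Var_tf}}{1-s}.$$
As $s$ is arbitrary,
$$E_t[f-f(0)]^2=\Var_tf+[E_tf-f(0)]^2\le\kappa\Var_tf .$$
Integrating over $t$ proves (\ref{main}).

For (a), a risk of at most $\frac14$ implies $nD\ge1-(1-D)^n\ge\frac9{16}$, by Lemma \ref{lem1}.
With $N\ge7\kappa n$ cells we then have $ND_c\ge\frac{63}{16}>2\log7$.
The second bound of Lemma \ref{lem1} is therefore at most $\frac14$.
Part (b) follows from (\ref{main}) and the two bounds of Lemma \ref{lem1}, applied along subsequences.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $C$ denotes constants that depend only on $\gamma_0$.
Both quantities in (\ref{D}) are sums over the designs.
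We may therefore fix $(k_1,k_2)$ and allow $G$ to be a finite measure.
Write $t\in\{0,\ldots,k\}$ for the total, so that $\lambda(t)=\binom kt$.

Let $a$ and $b$ be the odds in the two arms. Define
$$c=a^\gamma b^{1-\gamma}, \qquad dW=(1+a)^{-k_1}(1+b)^{-k_2}dG .$$
Then $\ell(u,t)=\int(a/b)^uc^t\,dW$. Let
$$m_t=E_t\ell=\int E_t(a^Xb^{t-X})\,dW, \qquad \wtd m_t=\ell(0,t)=\int c^t\,dW .$$
The null densities are the finite moment sequences $r_t=\int x^tR(dx)$, $0\le t\le k$, of measures $R$ on $(0,\infty)$.

\begin{lem} \label{lem3}
If $2\le t\le k-2$ and $f$ is convex and finite on the convex hull of the support of $\pi_t$,
then $E_t[f-f(0)]^2\le C\Var_tf$.
\end{lem}

Lemma \ref{lem3} fails for $t=1$ and $t=k-1$, where $\pi_t$ has only two support points.
The next lemma repairs $\wtd m$ at these totals.
Both lemmas are proved in Section S3.1.

\begin{lem} \label{lem4}
Suppose $\delta>0$ and $\sum_{t=2}^{k-2}\binom kt(\sqrt{m_t}-\sqrt{\wtd m_t})^2\le\delta$.
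Then there is a null density $r$ with $\sum_{t=0}^k\binom kt(\sqrt{m_t}-\sqrt{r_t})^2\le C\delta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f=\sqrt{\ell(\cdot,t)}$.
By the triangle inequality in $L^2(\pi_t)$, $(\sqrt{m_t}-\sqrt{\wtd m_t})^2\le E_t[f-f(0)]^2$.
By Lemma \ref{lem3}, the hypothesis of Lemma \ref{lem4} holds for every $\delta>CD_c$.
Moreover for all $t$,
$$E_t(f-\sqrt{m_t})^2=2\sqrt{m_t}\,(\sqrt{m_t}-E_tf)\le2\Var_tf .$$
Hence $D\le\|\sqrt\ell-\sqrt r\|^2\le4D_c+C\delta$, which gives $D\le CD_c$.
Parts (a) and (b) follow as in Theorem \ref{thm1}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem3} and \ref{lem4}}

\begin{proof}[Proof of Lemma \ref{lem3}]
We first find sets $A_1$ and $A_2$, each of $\pi_t$-probability at least $1/C$,
such that $0\le u_2/u_1\le\frac12$ for all $u_1\in A_1$ and $u_2\in A_2$.
Let $\sigma^2=\Var_tU=\gamma(1-\gamma)t(k-t)/(k-1)$.

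A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov, 1982).
By the Berry--Esseen theorem there is an absolute constant $\sigma_0$ such that,
for $\sigma\ge\sigma_0$, we can take $A_1=[2\sigma,\infty)$ and $A_2=[0,\sigma]$.

If $\sigma<\sigma_0$ then $\min(t,k-t)\le t_0:=4\sigma_0^2/\gamma_0$, and by symmetry we may assume $t\le t_0$.
In $t$ draws without replacement, each feasible draw from arm $j$ has probability at least $k_j/(kt_0)$.
This is because $k_j-i\ge k_j/(i+1)$ for $0\le i<k_j$.
Hence every support point of $\pi_t$ has probability at least $(\gamma_0/t_0)^{t_0}$.
The support consists of $\min(t,k-t,k_1,k_2)+1\ge3$ points at unit spacing.
So there are support points $u_1,u_2$ on the same closed side of 0, with $|u_2|<1$ and $|u_1|=|u_2|+1$.
Take $A_j=\{u_j\}$.

Now let $\bar f=f-E_tf$, and choose support points $u_j\in A_j$ with $\bar f(u_j)^2\le C\Var_tf$.
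With $\rho=u_2/u_1$, convexity gives $\bar f(u_2)\le\rho\bar f(u_1)+(1-\rho)\bar f(0)$.
Together with Jensen's inequality this yields
$$0\ge\bar f(0)\ge-2|\bar f(u_2)|-|\bar f(u_1)| .$$
The lemma follows because $E_t[f-f(0)]^2=\Var_tf+\bar f(0)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4}]
Let $d_t=m_t-\wtd m_t\ge0$, and note that $d_0=d_k=0$.
With $q=2/k$, consider the null density
$$z_t=\delta[q^t(1-q)^{k-t}+q^{k-t}(1-q)^t].$$
It has total mass $2\delta$, and $\binom k2z_2\ge\delta/5$ since $k\ge4$.
Let $h_t=\wtd m_t+z_t$. As a moment sequence, $h$ is log-convex.
The number $x=\sqrt{m_2}-\sqrt{\wtd m_2}$ satisfies $x^2\le\delta/\binom k2\le5z_2$.
Hence $d_2=x(x+2\sqrt{\wtd m_2})\le5x\sqrt{h_2}$, and
\begin{equation} \label{d2}
k^2d_2^2/h_2\le C\delta .
\end{equation}

Let $\bar c=\gamma a+(1-\gamma)b$ and $\underline c=ab/[\gamma b+(1-\gamma)a]$ be the weighted arithmetic and harmonic means.
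Then $\underline c\le c\le\bar c$ and $d_1=\int(\bar c-c)\,dW$. We have
$$\bar c(\bar c-c)\le\bar c(\bar c-\underline c)=\frac{\gamma(1-\gamma)\bar c}{\gamma b+(1-\gamma)a}(a-b)^2\le(a-b)^2 .$$
For $t=2$, the events $X=0$ and $X=2$ each have probability at least $\gamma_0^2/2$.
Let $\xi=(a^Xb^{2-X})^{1/2}$. Jensen's inequality gives $c\le E_2\xi$, so
$$E_2(a^Xb^{2-X})-c^2\ge\Var_2\xi\ge\tfrac14\gamma_0^4(a-b)^2 .$$
Combining the last two displays,
\begin{equation} \label{key}
\int\bar c(\bar c-c)\,dW\le Cd_2 .
\end{equation}

Let $\omega=\sqrt{h_2/(kh_1)}$. On the set $A=\{\bar c\le\omega\}$ we replace the odds $c$ by $\bar c$.
This adds $e_t=\int_A(\bar c^{\,t}-c^t)\,dW\ge0$ to the moment sequence, with $e_0=0$. By (\ref{key}),
$$0\le d_1-e_1\le Cd_2/\omega, \qquad e_t\le Ct\omega^{t-2}d_2 \quad\mbox{for } t\ge2 .$$
By log-convexity, $h_t\ge h_2(k\omega^2)^{t-2}$ for $t\ge2$. Hence by (\ref{d2}),
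\begin{equation} \label{left}
\frac{k(d_1-e_1)^2}{h_1}+\sum_{t=2}^k\binom kt\frac{e_t^2}{h_t}
\le C\,\frac{k^2d_2^2}{h_2}\Big(1+\sum_{t\ge2}\frac{t^2}{t!}\Big)\le C\delta .
\end{equation}

Exchanging successes and failures replaces $(t,a,b,dW)$ by $(k-t,a^{-1},b^{-1},c^kdW)$.
The same construction then gives the set $A'=\{\underline c\ge\sqrt{kh_{k-1}/h_{k-2}}\}$
and the increments $e_t'=\int_{A'}(c^k\underline c^{\,t-k}-c^t)\,dW\ge0$, with $e_k'=0$ and
\begin{equation} \label{right}
\frac{k(d_{k-1}-e'_{k-1})^2}{h_{k-1}}+\sum_{t=0}^{k-2}\binom kt\frac{(e_t')^2}{h_t}\le C\delta .
\end{equation}
On $A$ we have $c\le\omega$. On $A'$ we have $c\ge k\omega$, since $h_{k-1}/h_{k-2}\ge h_2/h_1$.
The two sets are therefore disjoint, and $r_t=h_t+e_t+e_t'$ is a moment sequence.

It remains to compare $r_t$ with $m_t$.
Replacing $m_t$ by $m_t+z_t=h_t+d_t$ is harmless, since $\sum_t\binom kt(\sqrt{m_t+z_t}-\sqrt{m_t})^2\le2\delta$.
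For $2\le t\le k-2$,
$$\big|\sqrt{h_t+d_t}-\sqrt{r_t}\big|\le\sqrt{m_t}-\sqrt{\wtd m_t}+(e_t+e_t')/\sqrt{h_t}.$$
For the other four values of $t$, the left side is at most $|d_t-e_t-e_t'|/\sqrt{h_t}$.
The lemma now follows from its hypothesis, (\ref{left}) and (\ref{right}).
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Write $dQ/dP=1-\epsilon+\epsilon L(u,t)$, where $L$ is the ratio of the densities (\ref{ell}) for $G_1$ and $G_0$.
The function $L(\cdot,t)$ is log-convex.
Since $(K,\eta)$ has the same law under $G_0$ and $G_1$, (\ref{psi}) gives $L(0,t)\le1$.
In this section let
$$f=\sqrt{1-\epsilon+\epsilon L}\ge1-\epsilon, \qquad \bar f(t)=E_tf, \qquad \Delta=E_P(\bar f-1)^2 .$$
Then $D_c=E_P\Var_Tf$ and $H^2(P,Q)=E_P(f-1)^2=D_c+\Delta$.

\subsection{Hellinger information}

Fix $t$ and $s$, and let $\Lambda=4^{1/(1-s)}$. Define
$$Y=(f-1)_+=\chi\big(\epsilon(L-1)_+\big), \quad\mbox{where } \chi(x)=\sqrt{1+x}-1 .$$
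By log-convexity, $L(U')\le\max\{1,L(U)\}^s$.
If $L(U)\le\Lambda$, this gives $Y(U')\le\epsilon\Lambda$.
If $L(U)>\Lambda$, it gives $L(U')\le L(U)/4$, and so $L(U')-1\le[L(U)-1]/4$.
In that case $Y(U')\le Y(U)/2$, because $\chi(x)/\sqrt x$ is increasing.
Thus $E_tY(U')\le\epsilon\Lambda+\frac12E_tY(U)$.
By Lemma \ref{lem2} and $\Var_tY\le\Var_tf$,
$$-\epsilon\le\bar f-1\le E_tY\le2\epsilon\Lambda+2\sqrt{[B(s)-1]\Var_tf}.$$
Squaring and averaging over $t$,
\begin{equation} \label{Delta}
\Delta\le8\Lambda^2\epsilon^2+8[B(s)-1]D_c .
\end{equation}
This proves part (a).

\subsection{Asymptotic power}

By passing to subsequences we may assume that $nD_c\to\infty$ or that $nD_c$ is bounded.
Let $g=f/\bar f$ and $S$ be as in (\ref{S}).
In the first case, (\ref{Smom}) shows that rejecting when $S\ge1/\alpha$ is a conditional test of level $\alpha$ with power tending to 1.

Suppose that $nD_c$ is bounded.
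Letting $n\to\infty$ and then $s\to1$ in (\ref{Delta}) shows that $n\Delta\to0$.
Let $z=E_P\bar f^2=1-D_c$, and define $dP_*=z^{-1}\bar f^2dP$.
Write $E_*$ for expectation when the cells are i.i.d.\ $P_*$.
Under $P_*$ the law of $U$ given $T=t$ is still $\pi_t$.
By (\ref{aff}) and the definition of $S$,
\begin{equation} \label{star}
{\rm TV}(P^n,P_*^n)\le\sqrt{n\Delta}\to0, \qquad dQ^n=z^nS^2\,dP_*^n .
\end{equation}
Since $f\ge1-\epsilon$, we have $E_t|g-1|=2E_t(\bar f-f)_+/\bar f\le2(\bar f-1+\epsilon)/\bar f$. Hence
\begin{equation} \label{infl}
nE_*\big(E_T|g-1|\big)^2\le8n(\Delta+\epsilon_n^2)/z\to0 .
\end{equation}

We first smooth the likelihood ratio test.
Fix $0<\alpha'<\alpha$ and $\delta>0$, and let $\phi=\min\{1,(S-c)_+/\delta\}$.
Choose $c$ so that $E_*\phi=\alpha'$.
By continuity and Markov's inequality this is possible with $c\le1/\alpha'$.
For any test $\phi'$ with $E_*\phi'\le\alpha'$, (\ref{star}) gives
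$$E_1(\phi'-\phi)\le z^nE_*\big[(\phi'-\phi)(S^2-c_+^2)\big]\le\delta(2/\alpha'+\delta).$$
The last step holds because the integrand is non-positive unless $c_+\le S\le c_++\delta$.
Take $\phi'$ to be the oracle's test multiplied by $\alpha'/(\alpha+\sqrt{n\Delta})$. Then
\begin{equation} \label{power}
E_1\phi\ge(\alpha'/\alpha)\Pi_n^*(\alpha)-\delta(2/\alpha'+\delta)-o(1).
\end{equation}

We next show that the conditional level $\Psi=E_0(\phi\,|\,T_1,\ldots,T_n)$ is nearly constant.
The test $\phi$ is $\delta^{-1}$-Lipschitz in $S$, and the factors of $S$ are conditionally independent with mean 1.
Replacing $T_i$ by $T_i'$ therefore changes $\Psi$ by at most $\delta^{-1}(E_{T_i}|g-1|+E_{T_i'}|g-1|)$.
By the Efron--Stein inequality and (\ref{infl}), the variance of $\Psi$ under $P_*^n$ tends to 0.
Its mean is $\alpha'$, so $P_*^n(\Psi>\alpha)\to0$.

Now use $\phi$ when $\Psi\le\alpha$, and otherwise reject if $S\ge1/\alpha$.
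This is a conditional test of level $\alpha$.
By (\ref{star}), its power falls short of $E_1\phi$ by at most
$$Q^n(\Psi>\alpha,\ S<1/\alpha)\le\alpha^{-2}P_*^n(\Psi>\alpha)\to0 .$$
Part (b) follows from (\ref{power}) on letting $\delta\to0$ and $\alpha'\to\alpha$. \qed

\section{Proof of Theorem \ref{thm4}}

In this section $C$ denotes absolute constants.
If $N$ is a sum of independent Bernoulli variables, then
\begin{equation} \label{chern}
P\big(|\sqrt N-\sqrt{EN}|\ge x\big)\le2e^{-x^2}.
\end{equation}
This follows from Chernoff's bound, since $y\log(y/m)-y+m\ge(\sqrt y-\sqrt m)^2$.

\subsection{Upper bound under the global null}

Condition on $T_1,\ldots,T_n$.
The pairs $(k,W)$ select at most $n^2$ non-empty sets of cells.
Every interval $A$ lies between two intervals, the inner one possibly empty,
with endpoints in $n^{-1}\mathbb Z$ and lengths within $2/n$ of $|A|$.
Restricting (\ref{HC}) to these at most $n^2$ intervals lowers it by at most $\sqrt2$.
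By (\ref{chern}) and a union bound,
$$P_0\big(\HC>\sqrt2+\sqrt{5\log n}\big)\le2/n .$$
The first claim follows since $\sqrt2+\sqrt{5\log n}<4\sqrt{\log n}$.

\subsection{Power under the alternative}

Let $nQ(k,W)$ and $nQ(k,W,A)$ be the means of the two counts in (\ref{HC}).
They are the same for i.i.d.\ parameters as for fixed parameters with empirical distribution $G$. Let
$$w=\sup_{k,W,A}\Big|\sqrt{Q(k,W,A)}-\sqrt{Q(k,W)|A|}\Big| .$$
By (\ref{chern}) with $x=\sqrt{\log n}$, it suffices to show that $nw^2>36\log n$.
Since $D_c\le1$, we may assume by (\ref{adapt}) that $M\le n$ and $D_c\ge1/n$.
We show that then
\begin{equation} \label{goal}
w^2\ge\frac{D_c}{CM^7(\log n)^6}.
\end{equation}

We start with a single value of $T$.
The next lemma is a version, for intervals, of the reverse data processing inequality of Pensia, Jog and Loh (2024).

\begin{lem} \label{lem5}
Let $h\ge0$ be a function on $[0,1]$ whose sublevel sets are intervals.
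Let $\bar h=\int h<\infty$, $v=\bar h-(\int\sqrt h)^2>0$ and
$\omega=\sup_A\big|(\int_Ah)^{1/2}-(\bar h|A|)^{1/2}\big|$. Then
$$v\le\omega^2\,[16+6\log(2\bar h/v)].$$
\end{lem}

\begin{proof}
By scaling let $\bar h=1$.
For $x>0$, the set $\{|\sqrt h-1|>x\}$ is a union of at most three intervals on which $\sqrt h-1$ has constant sign.
Each has length at most $\omega^2/x^2$.
The set $\{\sqrt h>2\}$ is a union of at most two intervals, and on each of them $\int h\le4\omega^2$.
Hence for $0<x_0<1$,
$$v\le\int(\sqrt h-1)^2\le8\omega^2+x_0^2+\int_{x_0}^12x\cdot\frac{3\omega^2}{x^2}\,dx .$$
Take $x_0^2=v/2$.
\end{proof}

Given $T=t$, the density of the p-value is proportional to $\ell(u(p),t)$, where $u(\cdot)$ is monotone.
As $\ell(\cdot,t)$ is convex, Lemma \ref{lem5} applies to it.

\begin{proof}[Proof of (\ref{goal}) for the table model]
At most $2M^3$ values of $T$ contribute to $D_c$, so one of them contributes at least $D_c/(2M^3)$.
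Let $W$ be the corresponding single total.
Apply Lemma \ref{lem5} to $h(p)=\lambda(t)\ell(u(p),t)$, for which $\bar h\le1$.
This gives $w^2\ge D_c/(CM^3\log n)$.
\end{proof}

\begin{proof}[Proof of (\ref{goal}) for the normal model]
For a cell of size $k\le M$, let $y=\frac12\log V$ and $x=\sum_jX_j/\sqrt{kV}\in[-1,1]$.
The p-value is a monotone function of $x$, and the null law $\pi$ of $x$ does not depend on $y$.
Let $\vartheta=\sqrt k\mu/\sigma$, so that $|\vartheta|\le M^2$, and let $R=e^y/\sigma$.
The density of $(x,y)$ with respect to $\pi(dx)\,dy$ is
\begin{equation} \label{dens}
c_kR^k\exp\big(-\tfrac12R^2+\vartheta xR-\tfrac12\vartheta^2\big), \qquad c_k=\frac{2^{1-k/2}}{\Gamma(k/2)}\le1 .
\end{equation}
Let $h(x,y)$ be the integral of (\ref{dens}) over $\{K=k\}$ with respect to $G$,
and let $\bar h(y)=\int h(x,y)\pi(dx)$.

Let $\Theta=100M^2\log n$ and $r=\Theta^{-2}$, and replace $y$ by $y+\zeta$ for complex $\zeta$ with $|\zeta|\le r$.
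If $R\le\Theta$, the modulus of (\ref{dens}) grows by a factor of at most $e^5$.
If $R>\Theta$, the new modulus is at most $\exp(1+k\log R-\frac14R^2+2M^2R)\le e^{-\Theta^2/8}$.
Hence $h$ is analytic in $y$, and
\begin{equation} \label{harnack}
|h(x,y+\zeta)|\le e^5h(x,y)+e^{-\Theta^2/8} \quad\mbox{for } |\zeta|\le r .
\end{equation}
Since $\int\bar h\,dy\le1$, it follows in particular that $\bar h\le C/r$.

We next select a value of $T$.
We have $D_c=\sum_{k\le M}\int v_k(y)\,dy$, where $v_k(y)=\Var_\pi\sqrt{h(\cdot,y)}$.
The part of $h$ due to null cells does not depend on $x$.
So $v_k(y)$ is at most the part of $\bar h(y)$ due to non-null cells.
For those cells, $|y|>2\Theta$ implies $|\log R|>\Theta$.
As $R$ is the length of a ${\rm N}_k(\vartheta e_1,I)$ vector, with $e_1$ a unit vector,
this event has probability at most $2e^{-\Theta}\le D_c/2$.
Hence there are $k$ and $y_0$ with
\begin{equation} \label{v}
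v:=v_k(y_0)\ge D_c/(8M\Theta)\ge n^{-12}.
\end{equation}

For an interval $A$ of p-values let $h_A(y)=\int_Ah(x(p),y)\,dp$, and define
$$\Delta(y)=h_A(y)-|A|\bar h(y), \qquad \Sigma(y)=h_A(y)+|A|\bar h(y).$$
By Lemma \ref{lem5} we can choose $A$ so that
\begin{equation} \label{point}
\Sigma(y_0)\ge\frac{\Delta(y_0)^2}{\Sigma(y_0)}\ge\frac v{C\log n}.
\end{equation}
By (\ref{harnack})--(\ref{point}), $|\Delta|$ and $|\Sigma|$ are at most $C\Sigma(y_0)$ on the complex disc of radius $r$ about $y_0$.
Since $\Sigma(y_0)\le C/r$, we also have $|\Delta(y_0)|\ge n^{-C}\Sigma(y_0)$.

It remains to widen the point $y_0$ to a window.
By Cauchy's estimates, the Taylor polynomial $\Delta_N$ of $\Delta$ at $y_0$, of degree $N=\lceil C\log n\rceil$,
is within $\frac14|\Delta(y_0)|$ of $\Delta$ on $[y_0-\frac r2,y_0+\frac r2]$.
On this interval, Markov's inequality for polynomials gives $\max|\Delta_N'|\le2N^2r^{-1}\max|\Delta_N|$.
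Hence there is a subinterval $W$ of length $r/(4N^2)$ on which
$|\Delta_N|\ge\frac12\max|\Delta_N|\ge\frac12|\Delta(y_0)|$.
On $W$ the function $\Delta$ has constant sign, and $|\Delta|\ge\frac14|\Delta(y_0)|$.
Using the corresponding window for $V$,
$$w^2\ge\frac{(\int_W\Delta)^2}{2\int_W\Sigma}
\ge\frac{|W|\,\Delta(y_0)^2}{C\Sigma(y_0)}
\ge\frac{D_c}{CM\Theta^3(\log n)^3}.$$
This is (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{thm5}}

Let $\epsilon=n^{-\beta}$, let $Q_1$ be the law of a non-null cell, and let $L=dQ_1/dP$.
Define $\mathcal E=E_{Q_1}\min(\epsilon,\epsilon^2L)$.
For $x\ge0$ we have $\frac16\min(x,x^2)\le(\sqrt{1+x}-1)^2\le\min(x,x^2)$.
Taking $x=\epsilon(L-1)$, and restricting to $L\ge2$ for the lower bound, gives
\begin{equation} \label{HE}
\tfrac1{24}(\mathcal E-4\epsilon^2)\le H^2(P,Q)\le\mathcal E+\epsilon^2 .
\end{equation}

Let $Z=\bar X\sqrt{k_n/\log n}$ and $Y=\sum_j(X_j-\bar X)^2/\log n$.
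From the normal and chi-squared densities,
$(Z,Y)$ satisfies under $Q_1$ a large deviation principle on $\mathbb R\times[0,\infty)$ with speed $\log n$ and good rate function $g_1$.
Here functions are extended to $y=0$ by their limits.

The likelihood of the class with variance $v$ and scaled mean $m$ is proportional to $v^{-k_n/2}n^{-[(Z-m)^2+Y]/(2v)}$.
Hence $\log L/\log n\to g_0-g_1$ uniformly.
The terms in $\log y$ cancel in this difference, so the limit is continuous up to $y=0$.
As $\min(\epsilon,\epsilon^2L)\le1$, Varadhan's lemma gives
$$\frac{\log(n\mathcal E)}{\log n}\to\sup_{z,y}\min\{1-g_1-\beta,\ 1+g_0-2g_1-2\beta\}.$$
The limit has the same sign as $b-\beta$.

If $\beta>b$ then $nH^2(P,Q)\to0$ by (\ref{HE}), so all tests are asymptotically powerless.
If $\beta<b$ then (\ref{HE}) and Theorem \ref{thm3}(a), with $s=\frac12$,
give $nD_c\ge n^\delta$ for some $\delta>0$ and all large $n$.
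Theorem \ref{thm4} applies with $M=(\log n)^2$, so $\HC$ is asymptotically powerful. \qed

\section*{References}

\begin{description} \small
\item Arias-Castro, E. and Wang, M. (2015). The sparse Poisson means model. {\it Electron. J. Stat.} {\bf 9}, 2170--2201.
\item Arias-Castro, E. and Ying, A. (2019). Detection of sparse mixtures: higher criticism and scan statistic. {\it Electron. J. Stat.} {\bf 13}. arXiv:1802.08715.
\item Barnard, G. A. (1945). A new test for $2\times2$ tables. {\it Nature} {\bf 156}, 177.
\item Bourgon, R., Gentleman, R. and Huber, W. (2010). Independent filtering increases detection power for high-throughput experiments. {\it Proc. Natl. Acad. Sci. USA} {\bf 107}, 9546--9551.
\item Cai, T. T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. {\it IEEE Trans. Inform. Theory} {\bf 60}, 2217--2232.
\item Chan, H. P. (2023). Thresholding the higher criticism test statistic for optimality in a heterogeneous setting. arXiv:2311.03763.
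\item Chernoff, H. (2004). Information for testing the equality of two probabilities, from the margins of the $2\times2$ table. {\it J. Statist. Plann. Inference} {\bf 121}, 209--214.
\item Chhor, J., Mukherjee, R. and Sen, S. (2024). Sparse signal detection in heteroscedastic Gaussian sequence models: sharp minimax rates. {\it Bernoulli} {\bf 30}. arXiv:2211.08580.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. {\it Ann. Statist.} {\bf 32}, 962--994.
\item Donoho, D. and Kipnis, A. (2022). Higher criticism to compare two large frequency tables, with sensitivity to possible rare and weak differences. {\it Ann. Statist.} {\bf 50}, 1447--1472.
\item Fradelizi, M. (1997). Sections of convex bodies through their centroid. {\it Arch. Math.} {\bf 69}, 515--522.
\item Giuffrida, F., Garlaschelli, D. and Gr\"unwald, P. (2025). Testing maximum entropy models with e-values. arXiv:2509.01064.
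\item Hao, Y. and Gr\"unwald, P. (2024). E-values for exponential families: the general case. arXiv:2409.11134.
\item Hao, Y., Gr\"unwald, P., Lardy, T., Long, L. and Adams, R. (2023). E-values for $k$-sample tests with exponential families. arXiv:2303.00471.
\item Ignatiadis, N. and Roquain, E. (2026). Empirical Bayes prepivoting under group invariance: false discovery rate control and moderated $t$-tests. arXiv:2609.26764.
\item Ingster, Y. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\it Math. Methods Statist.} {\bf 6}, 47--69.
\item Jager, L. and Wellner, J. A. (2007). Goodness-of-fit tests via phi-divergences. {\it Ann. Statist.} {\bf 35}, 2018--2053.
\item Kotekal, S. (2022). Statistical limits of sparse mixture detection. {\it Electron. J. Stat.} {\bf 16}. arXiv:2104.02507.
\item Lindsay, B. G. (1983). Efficiency of the conditional score in a mixture setting. {\it Ann. Statist.} {\bf 11}, 486--497.
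\item Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. {\it Econometrica} {\bf 16}, 1--32.
\item Pensia, A., Jog, V. and Loh, P.-L. (2024). Communication-constrained hypothesis testing: optimality, robustness, and reverse data processing inequalities. {\it IEEE Trans. Inform. Theory} {\bf 70}.
\item Plackett, R. L. (1977). The marginal totals of a $2\times2$ table. {\it Biometrika} {\bf 64}, 37--42.
\item Schervish, M. J., Kadane, J. B., Seidenfeld, T. and Stern, R. B. (2025). Information lost by conditioning on the random margins in a two-by-two table. Manuscript, Carnegie Mellon University.
\item Smyth, G. K. (2004). Linear models and empirical Bayes methods for assessing differential expression in microarray experiments. {\it Stat. Appl. Genet. Mol. Biol.} {\bf 3}, Article 3.
\item Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. {\it Theory Probab. Appl.} {\bf 27}, 734--743.
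\end{description}

\end{document}
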